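\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\begin{frontmatter}

\title{Computing the Generalized Alignment Index (GALI) up to the predictability horizon by a dual multi-particle method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a method for computing the Generalized Alignment Index (GALI) of a Hamiltonian system from nearby orbits alone, and prove that its worst-case accuracy is optimal. Suppose that each evaluation of the time-$\tau$ map has an error of at most $\eps$. We first show that the multi-particle method of Many Manda, Hillebrand and Skokos, with separations of the recommended order $\eps^{1/2}$, can fail after about $\eps^{-1/4}$ steps on a regular orbit. On a chaotic orbit with Lyapunov exponents $\lambda_i$, its $\mathrm{GALI}_k$ can fail after about $\ln(1/\eps)/[2(\lambda_1-\lambda_k)]$ steps. The new method passes to the symplectic complement of the deviation vectors, and restarts the nearby orbits only when their growth ceases to be linear. For maps with a Lipschitz Jacobian, its relative error after $n$ steps is $O(\eps^{1/2}n)$ on nondegenerate Lagrangian tori, and $e^{o(n)}(\eps^{1/2}+\eps e^{\lambda_1n})$ on almost every chaotic orbit. The reliable times thus become $\eps^{-1/2}$ and $\ln(1/\eps)/\lambda_1$ for every order $k$, with fewer than twice as many orbits. Lower bounds valid for all algorithms match the first error estimate up to a constant and the second up to the factor $e^{o(n)}$. Even variational equations of the same precision cannot extend the two times in the worst case.
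\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Whether an orbit of a nonlinear system is regular or chaotic is usually decided by following small deviations from it. The Lyapunov exponents (LEs)~\cite{BGGS1980,SN1979} and the fast Lyapunov indicator~\cite{FLG1997} measure how these deviations grow. The smaller and generalized (GALI) alignment indices~\cite{S2001,SBA2007,SM2016} measure how they lose linear independence. The deviations can be obtained from the variational equations, which is the variational method (VM), or as differences between nearby orbits, which is the multi-particle method (MPM). The MPM is attractive when the Jacobian of the equations of motion is cumbersome or unavailable.

For the LEs, the reliability of nearby orbits was studied in~\cite{TSR2001,MH2018}. Jacobian-free QR schemes were developed in~\cite{D2002}, and a backward error analysis of QR schemes is given in~\cite{DV2005}. For the GALI, the MPM was introduced and analyzed by Many Manda, Hillebrand and Skokos~\cite{MHS2024}, whose work is the closest to ours. They rescale $k$ separation vectors to a length $d_0$ at time intervals $\tau$. From a leading-order estimate over one interval, and from simulations, they recommend $d_0\approx\eps^{1/2}$ and $\tau\lesssim1$, where $\eps$ is the machine precision. Their simulations also show that the computed index eventually leaves the true one, on both regular and chaotic orbits. To our knowledge, there is no rigorous long-time error bound for a GALI computed from such nearby orbits.

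Our aim is to determine how accurately, and for how long, the GALI can be computed without variational equations. We locate the breakdown of the existing MPM (Proposition~\ref{prop:old}) and construct a \emph{dual MPM} which avoids it. We bound the error of the new method on regular and chaotic orbits (Theorems~\ref{thm:reg} and~\ref{thm:cha}), and prove matching lower bounds for arbitrary algorithms (Theorem~\ref{thm:low}). Table~\ref{tab} lists the resulting time scales. The method need not be told the nature of the orbit. In the chaotic case, it requires neither uniform hyperbolicity nor distinct LEs.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
 & Regular orbits & Chaotic orbits & Orbits integrated\\
\hline
MPM of~\cite{MHS2024}, $d_0\sim\eps^{1/2}$: can fail by & $\eps^{-1/4}$ & $\ln(1/\eps)/[2(\lambda_1-\lambda_k)]$ & $k+1$\\
Dual MPM: reliable up to & $\eps^{-1/2}$ & $\ln(1/\eps)/\lambda_1$ & $k+1$ or $2N+1$\\
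Any algorithm: can fail by & $\eps^{-1/2}$ & $\ln(1/\eps)/\lambda_1$ & unlimited\\
\hline
\end{tabular}
\caption{Time scales, in units of $\tau$, for computing $\mathrm{GALI}_k$ with $N$ degrees of freedom. Constant factors are omitted for regular orbits, and factors $1+o(1)$ for chaotic ones.}
\label{tab}
\end{table}

Several ingredients are classical. Accumulating triangular factors is the basis of the standard method for the LEs~\cite{BGGS1980,SN1979}. Postponing the renormalization until the separation is large was used for the fast Lyapunov indicator by Wu, Huang and Zhang~\cite{WHZ2006}. The frame that we attach to an invariant torus comes from~\cite{LGJV2005}, and our duality formula is a finite-time form of the symplectic pairing of the LEs. What is new is their combination into one algorithm for the GALI, together with the upper and lower error bounds.

Section~\ref{sec:gali} specifies the error model and the two classes of orbits. Section~\ref{sec:theory} contains the method and the error estimates. In Sect.~\ref{sec:comp} we compare our time scales with the simulations published in~\cite{MHS2024}, and in Sect.~\ref{sec:concl} we discuss the scope of the results. A pseudo-code is given in the appendix.

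\section{The generalized alignment index of regular and chaotic orbits}
\label{sec:gali}

Let $F$ be a symplectic map of $\R^{2N}$, where some coordinates may be angles. Thus $DF^TJ\,DF=J$, with $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Typically $F$ advances a Hamiltonian flow, or a symplectic integrator, by a fixed time $\tau$. We write
\[
x_n=F^n(x_0),\qquad A_n=DF(x_n),\qquad M_n=A_{n-1}\cdots A_0 .
\]
We assume that, on every ball of a fixed radius $r$ centered on the orbit,
\begin{equation}
\|DF(x)\|\le\Gamma,\qquad \|DF(x)-DF(y)\|\le\Gamma\|x-y\|^\alpha,
\label{eq:smooth}
\end{equation}
with $\Gamma\ge1$ and $0<\alpha\le1$. Smooth systems have $\alpha=1$, while Hertzian contacts give $\alpha=1/2$. Norms are Euclidean or the induced operator norms.

For a matrix $Y$ with columns $y_1,\dots,y_m$, put $\vol Y=\|y_1\wedge\dots\wedge y_m\|=(\det Y^TY)^{1/2}$, with $\vol Y=1$ if $m=0$. If $Y$ has rank $m$, then $Y^+=(Y^TY)^{-1}Y^T$ is a left inverse of $Y$. Given linearly independent initial deviation vectors $W=[w_1,\dots,w_k]$, with $2\le k\le2N$, the GALI of order $k$ is~\cite{SBA2007}
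\begin{equation}
G_k(n)=\frac{\vol(M_nW)}{\prod_{i=1}^k\|M_nw_i\|}.
\label{eq:gali}
\end{equation}

An algorithm knows $x_0$, $W$ and a number $0<\eps<1$. It accesses the dynamics through evaluations $\widetilde F$ which satisfy
\begin{equation}
\|\widetilde F(x)-F(x)\|\le\eps .
\label{eq:oracle}
\end{equation}
The errors are otherwise arbitrary and may change from call to call. They include round-off and, if $F$ is the exact flow, the truncation error. Rounding of the argument $x$ is covered by multiplying $\eps$ by $1+\Gamma$. The linear algebra performed on the separation vectors is treated as exact. We measure the relative error of an output $\widetilde G_k(n)$ by
\begin{equation}
\E_k(n)=\bigl|\ln\widetilde G_k(n)-\ln G_k(n)\bigr| .
\end{equation}
The comparison is with the exact orbit of $x_0$, so the drift of the computed reference orbit counts as part of the error. The letters $c$ and $C$ denote positive constants which do not depend on $n$, $\eps$ or $d_0$, and which may change from line to line.

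\subsection{Regular orbits}

We call an orbit \emph{regular} if it lies on a nondegenerate Lagrangian torus, in the following sense. There is a $C^2$ embedding $K$ of the $N$-torus with
\[
F(K(\theta))=K(\theta+\omega),\qquad DK^TJ\,DK=0,\qquad x_0=K(\theta_0),
\]
and Eq.~\eqref{eq:smooth} holds with $\alpha=1$ around every point of the torus. As in~\cite{LGJV2005}, set $B=J^TDK\,(DK^TDK)^{-1}$ and $P=[DK,B]$. The frame $P$ is $C^1$ and symplectic. The matrix $P(\theta+\omega)^{-1}DF(K(\theta))P(\theta)$ is symplectic and has first block column $\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$, so its lower right block is $I$. Hence
\begin{equation}
DF(K(\theta))P(\theta)=P(\theta+\omega)\begin{pmatrix}I&S(\theta)\\0&I\end{pmatrix},
\qquad
M_n=P(\theta_n)\begin{pmatrix}I&\Sigma_n\\0&I\end{pmatrix}P(\theta_0)^{-1},
\label{eq:shear}
\end{equation}
where $S$ is Lipschitz, $\theta_n=\theta_0+n\omega$ and $\Sigma_n=\sum_{j<n}S(\theta_j)$. Nondegeneracy means that $\Sigma_n/n$ tends to an invertible matrix $\bar S$, which is the twist condition of KAM theory. We assume neither integrability nor an arithmetic condition on $\omega$.

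Let $\mathcal T$ be the tangent space of the torus at $x_0$. If $V$ has independent columns and $\ran V\cap\mathcal T=\{0\}$, the lower block of $P(\theta_0)^{-1}V$ is injective. Equation~\eqref{eq:shear} then gives
\begin{equation}
cn\|z\|\le\|M_nVz\|\le Cn\|z\|\qquad\text{for all $z$ and all $n\ge1$}.
\label{eq:lin}
\end{equation}
For $k\le N$ we call $W$ \emph{generic} if $\ran W\cap\mathcal T=\{0\}$. For $k>N$ we require instead that $\ran W+\mathcal T=\R^{2N}$ and that no $w_i$ lies in $\mathcal T$. Almost every $W$ is generic.

\subsection{Chaotic orbits}

We call an orbit \emph{chaotic} if there is a basis $v_1,\dots,v_{2N}$ for which the limits $\lambda_i=\lim n^{-1}\ln\|M_nv_i\|$ exist and satisfy $\lambda_1\ge\dots\ge\lambda_{2N}$, $\sum_i\lambda_i=0$ and $\lambda_1>0$. By the theorem of Oseledets~\cite{O1968}, such a basis exists for almost every orbit with a positive LE, with respect to any compactly supported invariant probability measure. Put $\mu_m=\lambda_1+\dots+\lambda_m\ge0$ and $D=\diag(e^{\lambda_i})$, and define $H_n$ by
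\begin{equation}
M_n=H_nD^nH_0^{-1},\qquad H_0=[v_1,\dots,v_{2N}].
\label{eq:osel}
\end{equation}
Then $\|H_n\|=e^{o(n)}$ and $\det H_n$ is constant, so $\|H_n^{-1}\|=e^{o(n)}$ by Cramer's rule. The singular values of $M_n$ are therefore $e^{\lambda_in+o(n)}$. They occur in reciprocal pairs, whence $\mu_{2N-k}=\mu_k$.

Here we call $W$ \emph{generic} if there is a sequence $h_n\ge1$, with $h_n=e^{o(n)}$, such that
\begin{equation}
\max_{j\le n}\|H_j^{\pm1}\|\le h_n,\qquad
\min_i\|M_nw_i\|\ge\frac{e^{\lambda_1n}}{h_n},\qquad
\vol(M_nW)\ge\frac{e^{\mu_kn}}{h_n}.
\label{eq:hn}
\end{equation}
By Eq.~\eqref{eq:osel}, this holds if the top $k\times k$ minor of $H_0^{-1}W$ and all entries of its first row are nonzero. It therefore holds for almost every $W$.

\section{Error estimates for the numerical evaluation of the index}
\label{sec:theory}

\subsection{The renormalized multi-particle method}

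The MPM of~\cite{MHS2024} advances a reference point and $k$ nearby points by $\widetilde F$. After each step it rescales every separation to length $d_0$, and it returns the volume spanned by the unit separation vectors. The next statement limits the time for which this procedure can be trusted.

\begin{proposition}
\label{prop:old}
In (a) and (b), let $\alpha=1$, let $W$ be generic, and let $\eps\le d_0\le\min\{r,(\eps/\Gamma)^{1/2}\}$.
\begin{enumerate}
\item[(a)] On every regular orbit, and for every $n\ge C(d_0/\eps)^{1/2}$, there are errors obeying Eq.~\eqref{eq:oracle} for which the MPM returns $\widetilde G_k(n)\le G_k(n)/2$.
\item[(b)] On every chaotic orbit with $\lambda_k<\lambda_1$, and for every $\gamma>0$, the same holds for all
$n\ge C_\gamma+(1+\gamma)\ln(d_0/\eps)/(\lambda_1-\lambda_k)$.
\item[(c)] For each $k>N$ there are a regular orbit and a generic $W$ for which, with exact evaluations and $n=\lfloor d_0^{-1/2}\rfloor$, the ratio $\widetilde G_k(n)/G_k(n)$ tends to $4$ as $d_0\to0$.
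\end{enumerate}
\end{proposition}

\begin{proof}
Let the reference orbit be evaluated exactly. The Taylor remainder of a nearby point is at most $\Gamma d_0^2/2\le\eps/2$, so half of the allowed error suffices to cancel it. With the other half, the direction of each separation can be made to follow any recursion
\begin{equation}
y_{j+1}=A_jy_j+\nu_j,\qquad\|\nu_j\|\le\frac{\eps}{2d_0}\|y_j\| .
\label{eq:steer}
\end{equation}
Suppose that a unit vector $z\in\R^k$ satisfies
\begin{equation}
\|M_nWz\|\le\frac{\eps}{2\Gamma\sqrt k\,d_0}\,\min_i\|M_nw_i\| .
\label{eq:collapse}
\end{equation}
Choose $i$ with $|z_i|\ge k^{-1/2}$, and perturb only the last step of the $i$th separation, by $\nu_{n-1}=-M_nWz/z_i$. This is allowed by Eq.~\eqref{eq:steer}. It makes the separations linearly dependent, so that $\widetilde G_k(n)=0$.

For (b), choose $z$ so that the first $k-1$ coordinates of $H_0^{-1}Wz$ vanish. Then $\|M_nWz\|\le Ch_ne^{\lambda_kn}$, and Eq.~\eqref{eq:collapse} follows from Eq.~\eqref{eq:hn} in the stated range of $n$.

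For (a) with $k>N$, write $P(\theta_0)^{-1}Wz=(a,b)$ and choose $z$ to solve the $N$ equations $a+\Sigma_nb=0$. For large $n$ we have $\|b\|\le C/n$, and hence $\|M_nWz\|\le C/n$ by Eq.~\eqref{eq:shear}. Since $\|M_nw_i\|\ge cn$, Eq.~\eqref{eq:collapse} holds once $n^2\ge Cd_0/\eps$.

For (a) with $k\le N$, we steer the first separation towards the second. Write $P(\theta_0)^{-1}w_i=(a_i,b_i)$, where $b_1$ and $b_2$ are independent. Let $\psi(t)=\max\{2t-1,0\}^2$ and
\[
\beta_j=b_1+\psi'(j/n)(b_2-b_1),\qquad
y_j=P(\theta_j)\Bigl(a_1+\sum_{i<j}S(\theta_i)\beta_i,\ \beta_j\Bigr).
\]
Then $y_0=w_1$ and $\nu_j=B(\theta_{j+1})(\beta_{j+1}-\beta_j)$, which is $O(1/n)$ and vanishes for $j+1\le n/2$. Summation by parts gives, uniformly in $t=j/n\le1$,
\[
\sum_{i<j}S(\theta_i)\beta_i=n\bar S\bigl[(t-\psi(t))b_1+\psi(t)b_2\bigr]+o(n).
\]
Thus $\|y_j\|\ge cn$ whenever $\nu_j\ne0$, and Eq.~\eqref{eq:steer} holds for $n^2\ge Cd_0/\eps$. Moreover, $y_n=M_nw_2+o(n)$. If the other separations follow the linearized dynamics, we get $\widetilde G_k(n)=o(1)$, whereas $G_k(n)\ge c$ by Eq.~\eqref{eq:lin}.

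For (c), first let $N=1$. Conjugate the free rotor $(q,p)\mapsto(q+p,p)$ by the shear $(q,p)\mapsto(q,p+\chi(q))$, where $\chi$ is smooth, periodic and equal to $q^2$ near $0$. The origin is a regular orbit with $\Sigma_n=n$. Near it the map reads $q'=q+p-q^2$, $p'=p-q^2+q'^2$. The ratio $t=q/p$ is unaffected by rescaling. For $|q|\le d_0$ and $1\le t\le2d_0^{-1/2}$, it obeys
\[
t'=\frac{t+1-qt}{1+2q(1-qt)+p(1-qt)^2}=t+1-3qt+O(d_0).
\]
The sign of $q$ is preserved, and after rescaling $q=\pm d_0t/\sqrt{1+t^2}$. Therefore $t_{j+1}=t_j+1\mp3d_0t_j+O(d_0)$. By induction $t_j=t_0+j+O(1)$ for $j\le n$, and summing the recursion gives $t_n=t_0+n\mp3/2+o(1)$.

Take $w_1=(1,1)$ and $w_2=(-2,-1)$. The two computed values of $t_n$ differ by $4+o(1)$, while the exact ones differ by $1$. The index of two vectors with ratios $t$ and $\hat t$ is $|t-\hat t|/\sqrt{(1+t^2)(1+\hat t^2)}$, which proves the claim. For $N>1$, add $N-1$ uncoupled free rotors, each carrying one or two of the remaining vectors in generic position. The index factorizes, and the added factors are computed exactly.
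\end{proof}

Part (a) is caused by the evaluation errors, and part (c) by the curvature of the torus. Together they show that, for $k>N$, no choice of a small $d_0$ guarantees accuracy beyond $C\eps^{-1/4}$ steps. The proofs of (a) and (b) also apply, with $d_0=1$, to a VM whose unit deviation vectors suffer errors of size $\eps$. In particular, such a VM can lose $\mathrm{GALI}_{2N}$ on a chaotic orbit after about $\ln(1/\eps)/(2\lambda_1)$ steps.

\subsection{The dual multi-particle method}

Proposition~\ref{prop:old} points to two things to avoid: shrinking separations which are still small, and measuring the volume of nearly dependent vectors. On a torus, any $k>N$ deviation vectors become nearly dependent. The following identity replaces them by fewer than $N$ vectors.

\begin{lemma}
\label{lem:dual}
Let the columns of $U$ be an orthonormal basis of $(\ran W)^\perp$, and put $W^*=JU$. For every symplectic matrix $M$,
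\begin{equation}
\vol(MW)=\vol(W)\,\vol(MW^*).
\label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
A change of basis in $\ran W$ multiplies both sides by the same factor, so we may assume that $O=[W,U]$ is orthogonal. The matrix $O^TM^TMO$ has determinant $1$. By Jacobi's identity for complementary minors, its leading $k\times k$ minor equals the trailing $(2N-k)\times(2N-k)$ minor of its inverse $O^TM^{-1}M^{-T}O$. This says that $\vol(MW)=\vol(M^{-T}U)$. Finally, $M^{-T}=-JMJ$ and $J$ is orthogonal.
\end{proof}

The $2N-k$ columns of $W^*$ span the symplectic complement of $\ran W$. On a regular orbit $\mathcal T$ is its own symplectic complement. Hence, for $k>N$, a generic $W$ has $\ran W^*\cap\mathcal T=\{0\}$, and Eq.~\eqref{eq:lin} applies to $W^*$.

Fix $d=\eps^{1/2}$ and a threshold $L\ge1$. The computed reference orbit is $\widetilde x_0=x_0$, $\widetilde x_{n+1}=\widetilde F(\widetilde x_n)$. The \emph{cloud} of a $2N\times m$ matrix $V$ consists of $m$ particles, whose offsets from $\widetilde x_n$ are the columns of $dZ_n$. It also carries an upper triangular matrix $T_n$ and an age $s$. Initially $s=0$, and $V=Z_0T_0$ is a QR factorization. One step proceeds as follows.
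\begin{enumerate}
\item Advance the particles by $\widetilde F$, call their new offsets $dZ'$, and increase $s$ by one.
\item If all singular values of $Z'$ lie in $[s/L,\,Ls]$, leave the particles alone: $Z_{n+1}=Z'$ and $T_{n+1}=T_n$.
\item Otherwise \emph{restart}: compute a QR factorization $Z'=QR$, and set $Z_{n+1}=Q$, $T_{n+1}=RT_n$ and $s=0$.
\end{enumerate}
The cloud approximates $M_nV$ by $Y_n[V]=Z_nT_n$. The volume of this matrix is evaluated as $\vol(Z_n)\,|\det T_n|$, where $Z_n$ has condition number at most $L^2$.

For $k\le N$, the dual MPM follows the cloud of $W$. For $k>N$, it follows the cloud of $W^*$, which is empty if $k=2N$, and the one-particle clouds of $w_1,\dots,w_k$. Its output is
\begin{equation}
\widetilde G_k(n)=\frac{\vol Y_n[W]}{\prod_i\|(Y_n[W])_i\|}\quad(k\le N),
\qquad
\widetilde G_k(n)=\frac{\vol(W)\,\vol Y_n[W^*]}{\prod_i\|Y_n[w_i]\|}\quad(k>N),
\label{eq:out}
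\end{equation}
where $(\cdot)_i$ is the $i$th column. One step costs $k+1$ evaluations in the first case, and $2N+1<2k$ in the second.

\subsection{Accuracy for regular orbits}

\begin{theorem}
\label{thm:reg}
For every regular orbit and every generic $W$, there are $c$, $C$ and $L_0$ such that the dual MPM with $L\ge L_0$ satisfies
\begin{equation}
\E_k(n)\le C\eps^{1/2}n\qquad\text{for }1\le n\le c\,\eps^{-1/2}.
\end{equation}
The constants depend only on $N$, $W$, $\Gamma$, $r$, the constants in Eq.~\eqref{eq:lin}, and bounds for $DK$, $D^2K$ and $(DK^TDK)^{-1}$.
\end{theorem}

Linearizing about the reference orbit is not enough to prove this. The Taylor remainder at step $j$ would be of order $d^2j^2$, and the shear would turn these remainders into a total error of order $d^2n^4$. However, although a particle drifts far along the torus, it stays within $O(d)$ of it. This gains a factor $n^2$.

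\begin{lemma}
\label{lem:torus}
On a regular orbit, let $y_0=x_0+dv$ with $\|v\|\le1$, and let $\|y_{j+1}-F(y_j)\|\le d^2$ for all $j$. Then
\[
\|y_n-x_n-dM_nv\|\le Cd^2n^2\qquad\text{for }1\le n\le c/d .
\]
\end{lemma}

\begin{proof}
Since $K$ is $C^2$ and $B$ is $C^1$, for $z=(a,b)\in\R^N\times\R^N$ we have
\begin{equation}
K(\phi+a)+B(\phi+a)b=K(\phi)+P(\phi)\bigl(z+g_\phi(z)\bigr),\qquad\|g_\phi(z)\|\le C\|z\|^2,
\label{eq:chart}
\end{equation}
with $g_\phi$ continuous. If $z_0$ is small, the map $z\mapsto z_0-g_\phi(z)$ sends the ball of radius $2\|z_0\|$ into itself, so it has a fixed point. Thus the point $K(\phi)+P(\phi)z_0$ can be written as the left side of Eq.~\eqref{eq:chart}, with $z=z_0+O(\|z_0\|^2)$.

We use this fact to represent $y_j=K(\phi_j)+B(\phi_j)b_j$. Let $(a,b)=P(\theta_0)^{-1}v$. Initially $\phi_0=\theta_0+da+O(d^2)$ and $b_0=db+O(d^2)$. Suppose that $\|b_j\|\le(\|b\|+1)d$. Expanding $F$ about $K(\phi_j)$ and using Eq.~\eqref{eq:shear}, we find
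\[
y_{j+1}=K(\phi_j+\omega)+P(\phi_j+\omega)\bigl[(S(\phi_j)b_j,\ b_j)+O(d^2)\bigr].
\]
The representation therefore continues, with
\[
\phi_{j+1}=\phi_j+\omega+S(\phi_j)b_j+O(d^2),\qquad b_{j+1}=b_j+O(d^2).
\]
It follows that $b_j=db+O((j+1)d^2)$. For small $c$, this maintains the assumed bound on $b_j$ for all $j\le c/d$.

The first recursion now gives $\phi_j-\theta_j=O((j+1)d)$. As $S$ is Lipschitz, $S(\phi_j)b_j=dS(\theta_j)b+O((j+1)d^2)$. Summing over $j<n$, we obtain
\[
(\phi_n-\theta_n,\ b_n)=d\,(a+\Sigma_nb,\ b)+O(d^2n^2).
\]
This vector has norm $O(dn)$. Equation~\eqref{eq:chart} with $\phi=\theta_n$, together with Eq.~\eqref{eq:shear}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $V=Z_0T_0$ be the initial matrix of any cloud in use. By Eq.~\eqref{eq:lin}, the singular values of $M_nZ_0$ lie in an interval $[c_1n,C_1n]$. Suppose that the cloud has not restarted before step $n$. Lemma~\ref{lem:torus}, applied to each particle and to the reference orbit ($v=0$), shows that at this step
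\[
Z'=M_nZ_0+O(dn^2).
\]
For $dn\le c$ with $c$ small, the singular values of $Z'$ lie in $[c_1n/2,\,2C_1n]$. Take $L_0=\max\{2/c_1,2C_1\}$. Since the age is $s=n$, there is no restart at step $n$ either. By induction there is none up to time $c/d$.

Now put $E=(Z_n-M_nZ_0)(M_nZ_0)^+$. Then $\|E\|\le Cdn$ and $Y_n[V]=(I+E)M_nV$. For $\|E\|<1$, multiplication by $I+E$ changes every $m$-dimensional volume by a factor between $(1-\|E\|)^m$ and $(1+\|E\|)^m$. Each length and volume in Eq.~\eqref{eq:out} therefore has relative error $O(dn)$. The result follows from Eqs.~\eqref{eq:gali} and~\eqref{eq:dual}.
\end{proof}

\subsection{Accuracy for chaotic orbits}

\begin{theorem}
\label{thm:cha}
For every chaotic orbit, every generic $W$ and every $L\ge1$, the dual MPM satisfies
\begin{equation}
\E_k(n)\le CL^3n^2h_n^{4N+3}\bigl(\eps^{1/2}+\eps e^{\lambda_1n}\bigr)^\alpha
\label{eq:cha}
\end{equation}
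at every $n\ge1$ for which the right side is at most $1$. The constant $C$ depends only on $N$, $W$, $\Gamma$ and $r$. In particular, if $L=\eps^{-o(1)}$ and $0<\gamma<1$, then $\E_k(n)\to0$ as $\eps\to0$, uniformly for $n\le(1-\gamma)\ln(1/\eps)/\lambda_1$.
\end{theorem}

\begin{proof}
Fix $n$, and write $h=h_n$ and $\beta=(d+\eps e^{\lambda_1n})^\alpha$. All smallness conditions used below follow from the assumption on the right side of Eq.~\eqref{eq:cha}, once $C$ is large enough. By Eq.~\eqref{eq:osel}, the exterior powers of the tangent map obey
\begin{equation}
\|\Lambda^m(M_iM_j^{-1})\|\le h^{2m}e^{\mu_m(i-j)},\qquad0\le j\le i\le n .
\label{eq:prop}
\end{equation}

\emph{The reference orbit.} The errors $e_j=\widetilde x_j-x_j$ satisfy $\|e_{j+1}-A_je_j\|\le\eps+\Gamma\|e_j\|^{1+\alpha}$ as long as $\|e_j\|\le r$. Put $\rho=2nh^2\eps e^{\lambda_1n}$, so that $\rho\le r$ and $2\Gamma nh^2\rho^\alpha\le1$. We claim that $\|e_j\|\le2nh^2\eps e^{\lambda_1j}$ for $j\le n$. If this holds for all $j<i$, variation of constants and Eq.~\eqref{eq:prop} give
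\[
e^{-\lambda_1i}\|e_i\|\le h^2\sum_{j<i}e^{-\lambda_1j}\bigl(\eps+\Gamma\rho^\alpha\|e_j\|\bigr)
\le nh^2\eps\bigl(1+2\Gamma nh^2\rho^\alpha\bigr)\le2nh^2\eps .
\]
The claim follows by induction. In particular $\|e_j\|\le\rho$.

\emph{The backward error of a cloud.} Each $Z_j$ either has orthonormal columns or has passed the test of step~2. Hence
\[
\|Z_j\|\le Ln,\qquad\|Z_j^+\|\le L,\qquad\|Z_j\|\,\|Z_j^+\|\le L^2 .
\]
The particles lie within $\rho+dLn\le r$ of $x_j$. A column $z$ of $Z_j$ is mapped to $\int_0^1DF(\widetilde x_j+t\,d\,z)z\,\mathrm{d}t$, up to an error of at most $2\eps/d=2d$. Thus $Z'=A_jZ_j+\Xi_j$, with
\[
\|\Xi_j\|\le\sqrt N\,\bigl[\Gamma(\rho+dLn)^\alpha\|Z_j\|+2d\bigr].
\]
Whether or not a restart occurs, $Y_{j+1}=Z'T_j$. Setting $E_j=\Xi_jZ_j^+$, we obtain
\begin{equation}
Y_{j+1}=(A_j+E_j)Y_j,\qquad\|E_j\|\le\delta:=C'L^3nh^2\beta\le1 .
\label{eq:back}
\end{equation}

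\emph{Lengths and volumes.} Let $u_j$ be the wedge product of $m\le N$ fixed columns of $Y_j$, and let $\Delta_j=\Lambda^m(A_j+E_j)-\Lambda^mA_j$. Then $\|\Delta_j\|\le\delta':=m(\Gamma+1)^{m-1}\delta$, and Eq.~\eqref{eq:back} gives
\[
u_i-(\Lambda^mM_i)u_0=\sum_{j<i}\Lambda^m(M_iM_{j+1}^{-1})\,\Delta_ju_j .
\]
Put $u_*=\max_{j\le n}e^{-\mu_mj}\|u_j\|$. By Eq.~\eqref{eq:prop}, $u_*\le h^{2m}\|u_0\|+nh^{2m}\delta'u_*$. Since $nh^{2m}\delta'\le1/2$, we get $u_*\le2h^{2m}\|u_0\|$, and therefore
\[
\|u_n-(\Lambda^mM_n)u_0\|\le2nh^{4m}\delta'e^{\mu_mn}\|u_0\| .
\]
For every length or volume in Eq.~\eqref{eq:out}, the exact value $\|(\Lambda^mM_n)u_0\|$ is at least $ce^{\mu_mn}/h$. For $w_i$ and $W$ this is Eq.~\eqref{eq:hn}. For $W^*$ it follows from Lemma~\ref{lem:dual} and $\mu_{2N-k}=\mu_k$. Each factor thus has relative error $O(nh^{4N+1}\delta)$, which proves Eq.~\eqref{eq:cha}.

For $n\le(1-\gamma)\ln(1/\eps)/\lambda_1$ we have $\beta\le(\eps^{1/2}+\eps^\gamma)^\alpha$, while the prefactor is at most $\eps^{-o(1)}$. This gives the last assertion.
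\end{proof}

The single choice $L=\ln(1/\eps)$ meets the requirements of both theorems for all sufficiently small $\eps$. The same algorithm therefore treats both kinds of orbit.

\subsection{Limits on the accuracy of any method}

\begin{theorem}
\label{thm:low}
Fix $N$ and $2\le k\le2N$. There are a matrix $W$ and a constant $c>0$ such that the following holds for all small $\eps$ and every algorithm based on Eq.~\eqref{eq:oracle}, however many evaluations it uses.
\begin{enumerate}
\item[(a)] For each $1\le n\le\eps^{-1/2}/4$, there are a map, a regular orbit and admissible errors for which $\E_k(n)\ge c\,\eps^{1/2}n$.
\item[(b)] For each $n\ge1$, there are a map, a chaotic orbit with $\lambda_1=\ln\frac{3+\sqrt5}{2}$, and admissible errors for which $\E_k(n)\ge c\min\{1,\ \eps^{1/2}+\eps e^{\lambda_1n}\}$.
\end{enumerate}
In these examples $W$ is generic and $\alpha=1$. The constants of Theorems~\ref{thm:reg} and~\ref{thm:cha} are uniform over the examples, and in (b) the sequence $h_n$ is uniformly bounded.

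If the algorithm may also evaluate $DF$ with error $\eps$, we still have $\E_k(n)\ge c$ in (a) for $n=\lfloor\eps^{-1/2}/4\rfloor$, and in (b) for $n\ge\ln(1/\eps)/\lambda_1$.
\end{theorem}

\begin{proof}
\emph{Reduction to planar maps.} We will construct area-preserving maps $f_0$ and $f_1$ with $\sup\|f_1-f_0\|\le\eps$, and a common initial point. Let $F_i=f_i\times f_0\times\dots\times f_0$, with this initial point in each of the $N$ planes. Exact values of $F_0$ are admissible evaluations of both $F_0$ and $F_1$. Given these values, an algorithm returns the same output for the two maps. For one of them, its error is at least half the difference between the two values of $\ln G_k(n)$.

Let $\xi^{(j)}$ and $\zeta^{(j)}$ be the copies of $\xi=(0,1)$ and $\zeta=(1,1)$ in the $j$th plane. Put $\rho_i=\|Df_i^n\xi\|$ and $\rho_i'=\|Df_i^n\zeta\|$, with derivatives taken at the initial point. For $k\le N$, take
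\[
W=[\xi^{(1)}+\xi^{(2)},\xi^{(2)},\dots,\xi^{(k)}].
\]
The index of $F_i$ is then $(1+\rho_0^2/\rho_i^2)^{-1/2}$. For $k>N$, take
\[
W=[\xi^{(1)},\dots,\xi^{(N)},\zeta^{(1)},\dots,\zeta^{(k-N)}].
\]
The index of $F_i$ is then $1/(\rho_i\rho_i')$ times a factor independent of $i$. In both cases, if $\ln(\rho_1/\rho_0)$ and $\ln(\rho_1'/\rho_0')$ have the same sign, the two values of $\ln G_k(n)$ differ by at least $c\min\{1,|\ln(\rho_1/\rho_0)|\}$. Below, $d=\eps^{1/2}$ and $\gamma>0$ is a small fixed number.

\emph{Proof of (a).} Take $q\in\R/\mathbb Z$, the initial point $(q,p)=(0,d)$, and $\ell=nd\le1/4$. Let $g\not\equiv0$ be smooth, with $0\le g\le1$ and compact support in $(0,1)$. Let $f_0$ and $f_1$ be the time-one maps of the Hamiltonians $p^2/2$ and $p^2/2+\Phi(q)$, where
\[
\Phi(q)=-\gamma\eps\ell\,g(q/\ell),\qquad0\le q\le1 .
\]
We have $|\Phi'|\le C\gamma\eps$, $|\Phi''|\le C\gamma\eps/\ell$ and $|\Phi'''|\le C\gamma/n^2$. Hence $\|f_1-f_0\|\le\eps$, $\|Df_1-Df_0\|\le C\gamma\eps/\ell\le Cd$, and $D^2f_1$ is uniformly bounded. If $\ell\ge1/8$, the Jacobians also differ by at most $\eps$.

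The orbit of $f_1$ lies on the invariant circle
\[
p=u(q)=d\sqrt{1+2\gamma\ell\,g(q/\ell)},
\]
where $d\le u\le2d$, $|u'|\le Cd$ and $|u''|\le C$. Parametrize this circle by $K(\theta)=(q(\theta),u(q(\theta)))$, with $q'=u(q)/\omega$ and $\omega^{-1}=\int_0^1u^{-1}\,\mathrm{d}q$. Then $1/2\le q'\le2$, and $K''$ is uniformly bounded. Moreover $P=\diag(q',1/q')+O(d)$, so that
\[
S(\theta)=\frac1{q'(\theta)\,q'(\theta+\omega)}+O(d)\in[1/5,5].
\]
The orbits of both maps are therefore regular with uniform constants. For both, $\mathcal T=\{p=0\}$, and $W$ is generic.

After $n$ steps of $f_1$ we have $\ell\le q_n\le2\ell$, so $\Phi$ vanishes near both ends of the orbit segment. For initial data $(q_0,p)$ near $(0,d)$, the final momentum is thus $p$, and $n=\int_{q_0}^{q_n}(p^2-2\Phi)^{-1/2}\,\mathrm{d}q$. Differentiating this relation gives
\[
Df_1^n=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix},\qquad\sigma=d^2\int_0^{q_n}u^{-3}\,\mathrm{d}q\in[n/4,n],
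\]
whereas $Df_0^n$ has $n$ in place of $\sigma$. Now
\[
n-\sigma=\int_0^\ell\frac{u^2-d^2}{u^3}\,\mathrm{d}q\ge\frac{\gamma n\ell}{4}\int_0^1g .
\]
Both $\rho_1=\sqrt{1+\sigma^2}$ and $\rho_1'=\sqrt{1+(1+\sigma)^2}$ increase with $\sigma$. The logarithmic derivative of the first is at least $1/(8n)$ on $[n/4,n]$. Hence $\ln(\rho_0/\rho_1)\ge c\ell=c\,\eps^{1/2}n$.

\emph{Proof of (b).} Work on $\R^2/\mathbb Z^2$. Let $\mathsf A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $v$ be its unit eigenvector with positive entries, whose eigenvalue is $e^{\lambda_1}$. For periodic $\chi$ with $|\chi'|\le1/4$, put
\[
\Psi_\chi(q,p)=(q,p+\chi(q)),\qquad f_{\chi,s}(x)=\Psi_\chi\bigl(\mathsf A\Psi_\chi^{-1}(x)+sv\bigr).
\]
Along any orbit,
\[
Df_{\chi,s}^n=\begin{pmatrix}1&0\\\chi'(q_n)&1\end{pmatrix}\mathsf A^n\begin{pmatrix}1&0\\-\chi'(q_0)&1\end{pmatrix}.
\]
All orbits of the product maps are thus chaotic, and Eq.~\eqref{eq:hn} holds for our $W$ with bounded $h_n$. Take $f_0=f_{\chi_0,0}$, with $\chi_0(q)=\sin(2\pi q)/(16\pi)$. Choose the initial point $(0,p_0)$ with $(\mathsf A^n)_{12}\,p_0=1/4$, so that $q_n=1/4$ and $\chi_0'(q_n)=0$.

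The perturbations below do not change $\chi$ near $0$. The two rightmost matrices above then send $\xi$ and $\zeta$ to fixed vectors, with slopes in $[1/2,1]$. For slope $\kappa$, the final length is proportional to $\sqrt{1+(\kappa+\chi'(q_n))^2}$. Its logarithm increases with $\chi'(q_n)$ at a rate of at least $4/17$. It remains to change $\chi'(q_n)$, which can be done in two ways.

First, take $s=0$ and $\chi=\chi_0+\gamma\eps\,g_1((q-1/4)/d)$, where $g_1$ is smooth, supported in $(-1,1)$, and has $g_1'(0)=1$. The map changes by at most $\eps$, and its second derivatives stay bounded. The value of $q_n$ is unchanged, while $\chi'(q_n)=\gamma\eps^{1/2}$.

Second, take $\chi=\chi_0$ and $0\le s\le\gamma\eps$. Both the map and its Jacobian change by at most $\eps$. Now $q_n=1/4+z$, where $z=sv_q(e^{\lambda_1n}-1)/(e^{\lambda_1}-1)$ and $v_q$ is the first entry of $v$. We may choose $s$ so that $z=\min\{1/4,\ c\,\eps e^{\lambda_1n}\}$. Then $|\chi'(q_n)|=\sin(2\pi z)/8\ge z/2$.

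Taking for $f_1$ the perturbation with the larger effect proves (b). The second perturbation alone proves the assertion about Jacobians.
\end{proof}

The case $n=1$ also bears on the one-interval estimate of~\cite{MHS2024}. Its leading terms are $O(d_0^k)+O(\eps^k/d_0^k)$, that is, $O(\eps^{k/2})$ for $d_0=\eps^{1/2}$. In our examples $G_k(1)$ is of order one, and an error of order $\eps^{1/2}$ is unavoidable. That estimate is therefore not a worst-case bound, although it identifies the right scale for the initial separation.

\section{Comparison with published numerical results}
\label{sec:comp}

We have not performed simulations. The scales in Proposition~\ref{prop:old} can nevertheless be compared with the double precision results of~\cite{MHS2024}, by setting $\eps=10^{-16}$ and $\tau=1$ and ignoring all constants.

For regular orbits, $(d_0/\eps)^{1/2}$ equals $10^4$ when $d_0=10^{-8}$, and $10^{2.5}$ when $d_0=10^{-11}$. With $d_0=10^{-8}$, the high-order GALIs in~\cite{MHS2024} leave their power laws at $t\approx10^{3.5}$ for the H\'enon--Heiles system, and at $t\approx10^4$ for the $\beta$-Fermi--Pasta--Ulam--Tsingou chain. With $d_0=10^{-11}$, they do so at $t\approx10^3$.

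The chaotic H\'enon--Heiles orbit of~\cite{MHS2024} has $\lambda_1=-\lambda_4\approx0.045$ and $\lambda_2=\lambda_3=0$. For $d_0=10^{-8}$, Proposition~\ref{prop:old}(b) gives $t\approx205$ for $\mathrm{GALI}_4$ and $t\approx410$ for $\mathrm{GALI}_2$. The reported deviations begin at $t\approx200$, and $\mathrm{GALI}_2$ levels off at $t\approx500$.

The worst-case scales are thus close to the observed ones. With the same conventions, the scales for the dual MPM are $t\sim10^8$ on regular orbits and $t\approx820$ on this chaotic orbit, for every $k$. These two figures only indicate the size of the gain, since the constants and the factor $h_n$ depend on the orbit.

\section{Conclusions and outlook}
\label{sec:concl}

We have shown that the early breakdown of the renormalized MPM is not inherent in the use of nearby orbits. The dual MPM computes every $\mathrm{GALI}_k$ with small relative error for a number of steps of order $\eps^{-1/2}$ on regular orbits, which is the square of the previous scale. On chaotic orbits it reaches $(1-o(1))\ln(1/\eps)/\lambda_1$ steps, which for $k=2N$ is four times the previous scale. The latter result needs only a H\"older continuous Jacobian. In the worst case no algorithm improves these times, with or without variational equations.

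The optimality in Theorem~\ref{thm:low} refers to classes of systems and to arbitrary errors of size $\eps$. Random round-off or a particular system may allow longer times, and additional smoothness may allow smaller errors at early times. Theorem~\ref{thm:reg} does not cover tori of lower dimension or with degenerate twist, and the factor $h_n$ in Theorem~\ref{thm:cha} can be large for sticky orbits. Sharp estimates in these situations, and a numerical study of the threshold $L$, are natural next steps.

\appendix
\section{Pseudo-code for the dual multi-particle method}

\noindent Inputs: the routine $\widetilde F$ and its accuracy $\eps$; the point $x$; the matrix $W=[w_1,\dots,w_k]$; the threshold $L$; the number of steps $n_f$.

\medskip\hrule
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
$d\leftarrow\eps^{1/2}$\\
if $k\le N$ then $\mathcal V\leftarrow\{W\}$, else $\mathcal V\leftarrow\{W^*,w_1,\dots,w_k\}$ \quad(\textit{omit $W^*$ if $k=2N$})\\
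for each $V\in\mathcal V$ do \quad(\textit{each cloud has its own $Z$, $T$, $s$ and particles $y_i$})\\
\>$(Z,T)\leftarrow\mathrm{QR}(V)$;\quad $s\leftarrow0$;\quad $y_i\leftarrow x+d\,(Z)_i$ for all $i$\\
end\\
for $n=1$ to $n_f$ do\\
\>$x\leftarrow\widetilde F(x)$\\
\>for each cloud do\\
\>\>$y_i\leftarrow\widetilde F(y_i)$ and $(Z)_i\leftarrow(y_i-x)/d$ for all $i$;\quad $s\leftarrow s+1$\\
\>\>if a singular value of $Z$ lies outside $[s/L,Ls]$ then\\
\>\>\>$(Z,R)\leftarrow\mathrm{QR}(Z)$;\quad $T\leftarrow RT$;\quad $s\leftarrow0$;\quad $y_i\leftarrow x+d\,(Z)_i$ for all $i$\\
\>\>end\\
\>\>record $\ln\vol Z+\sum_i\ln|T_{ii}|$ and the numbers $\ln\|(ZT)_i\|$\\
\>end\\
\>output $\ln\widetilde G_k(n)$ from Eq.~\eqref{eq:out}\\
end
\end{tabbing}
\hrule

\end{document}
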